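\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[hmarginratio={1:1}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\mathscr D}
\newcommand{\HH}{\mathscr H}
\newcommand{\TT}{\mathscr T}
\newcommand{\FF}{\mathscr F}
\newcommand{\UU}{\mathscr U}
\newcommand{\bH}{\mathbf H}
\newcommand{\Dbc}{\mathbf D^{\mathrm b}_{\mathrm c}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Perv}{\mathrm{Perv}}
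\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\tConf}{\widetilde{\mathrm{Conf}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[$t$-structures and stability conditions for sheaves on $\PP^n$]{$t$-structures, $\PP$-objects and stability conditions\\ for constructible sheaves on $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the bounded $t$-structures on the constructible derived category $\Dbc(\PP^n)$: all of them are braid group translates of perverse $t$-structures. We then show that the space of stability conditions is biholomorphic to the universal cover of the configuration space of $n+1$ points in the plane, with central charges given by the periods of $e^w\,dw/\prod_k(z_k-w)$. We also determine all $\PP$-like objects of $\Dbc(\PP^n)$ and its derived Picard group.
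\end{abstract}
\maketitle

\section{Introduction}

A bounded $t$-structure on a triangulated category $\D$ singles out an abelian subcategory, its heart, from which all objects are built by shifts and extensions. A stability condition \cite{Bri} refines a bounded $t$-structure by a central charge $Z\colon K_0(\D)\to\C$. The stability conditions form a complex manifold $\Stab(\D)$, on which the autoequivalences act. In the best cases this manifold is the universal cover of a familiar moduli space. It then organizes the hearts, the symmetries and the simplest objects of $\D$ in one picture.

Let $\Dbc(\PP^n)$ be the derived category of complexes on complex projective space that are constructible for the Bruhat cells $S_0,\dots,S_n$. Every function $p\colon\{0,\dots,n\}\to\Z$ defines a perverse $t$-structure, with heart ${}^p\Perv$ \cite{BBD}. The middle perversity $p(k)=-k$ gives the category $\Perv(\PP^n)$, with simple objects $\IC_0,\dots,\IC_n$. It is equivalent to a block of parabolic category $\mathcal O$, and to the module category of the Khovanov--Seidel algebra $A_n$. Spherical twists at its projective-injective objects generate an action of the braid group $B_{n+1}$ on $\Dbc(\PP^n)$ \cite{KS}.

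Following \cite{HT}, an object $E$ is called $\PP^k$-like if $\End^*(E)\cong\kk[t]/(t^{k+1})$ with $t$ in degree~$2$, and a $\PP^k$-object if it is also $2k$-Calabi--Yau. Bonfert and Cipriani \cite{BC} identified the inverse Serre functor of $\Dbc(\PP^n)$ with the $\PP$-twist at $\IC_n$. They also proved that the indecomposable perverse sheaves, apart from the projective-injective ones, are $\PP$-like.

That classification concerns a single heart. So does the wall-and-chamber structure computed by Cipriani and Lanini \cite{CL}, which describes an open subset of the stability manifold. To our knowledge, global results were available only for $n=1$. There Woolf \cite{Woo} found a component isomorphic to $\C^2$, and the $t$-structures are covered by \cite{BPP} because $A_1$ is derived-discrete. For the subcategory generated by one $\PP$-object, the $t$-structures are classified in \cite{Bon}.

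We treat the whole category, for every $n$. Call a perversity \emph{admissible} if $p(k+1)\geq p(k)-1$ for all $k<n$.

\begin{thmx}[Theorem~\ref{hearts}, Corollary~\ref{silting}]\label{A}
The map $(\beta,p)\mapsto\beta({}^p\Perv)$ is a bijection from pairs of a braid $\beta\in B_{n+1}$ and an admissible perversity $p$ to hearts of bounded $t$-structures on $\Dbc(\PP^n)$. All these hearts have finite length, and $A_n$ is silting-discrete.
\end{thmx}

Our main result describes the stability manifold. Let $\Conf$ be the space of tuples $z=(z_0,\dots,z_n)$ of distinct complex numbers, and let $\tConf$ be its universal cover. Write $\chi_k(E)$ for the Euler characteristic of a stalk of $E$ on $S_k$, and put
\begin{equation}\label{charge}
\omega_z=\frac{e^w\,dw}{\prod_k(z_k-w)},\qquad
Z_z(E)=2\pi i\sum_{k=0}^n\chi_k(E)\,\frac{e^{z_k}}{\prod_{j\neq k}(z_j-z_k)}.
\end{equation}
The values of $Z_z$ are periods of $\omega_z$. For the constant sheaf, the sum is the Duistermaat--Heckman formula for the equivariant volume of $\PP^n$, up to a constant.

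\begin{thmx}[Theorem~\ref{stab}, Corollary~\ref{teich}]\label{B}
There is a $B_{n+1}$-equivariant biholomorphism
\[
\tConf\longrightarrow\Stab(\Dbc(\PP^n)),\qquad z\longmapsto\sigma_z,
\]
such that $\sigma_z$ has central charge $Z_z$. The $\sigma_z$-stable objects are the shifts of the objects attached to the saddle connections of $\omega_z$. In particular the stability manifold is connected and contractible. It is the product of $\C^2$ with the Teichm\"uller space of a sphere with $n+2$ punctures.
\end{thmx}

In these coordinates, the $\PP$-twist of \cite{BC} turns the configuration once around and translates it, see Remark~\ref{serre}. The classification of hearts also determines the $\PP$-like objects and the symmetries.

\begin{thmx}[Theorems~\ref{objects} and~\ref{picard}]\label{Cthm}\leavevmode
\begin{enumerate}
\item Let $E\in\Dbc(\PP^n)$ have no negative self-extensions and $\End(E)=\kk$. Then $E\cong\beta(\IC_k)[m]$ for some $\beta$, $k$ and $m$. In particular $E$ is $\PP^k$-like.
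\item The shifts of $\IC_n$ are the only $\PP$-objects in $\Dbc(\PP^n)$.
\item The derived Picard group of $A_n$ is $B_{n+1}\times\Z\times\kk^\times$.
\end{enumerate}
\end{thmx}

Part (1) explains why the string objects of \cite{BC} are $\PP$-like: they are intersection cohomology sheaves in disguise.

The proofs rest on a model, built in Section~\ref{sec:loops}, in which the simple objects of a heart are disjoint loops in a punctured half-plane. A loop around $k+1$ punctures is a $\PP^k$-like object, and a simple tilt slides neighbouring loops along one loop. Section~\ref{sec:class} shows that the model accounts for all hearts. Section~\ref{sec:stab} finds the same loops and slides in the flat geometry of $\omega_z$.

Several ideas come from earlier work. The model is dual to that of Khovanov and Seidel \cite{KS}, whose arcs represent projective objects. Reaching all hearts from a finiteness property of tilts goes back to \cite{Woo,PSZ,AMY}, and the deduction of Theorem~\ref{Cthm}(1) follows Hara and Wemyss \cite{HW}. Matching strips with simple objects is the method of Bridgeland--Smith \cite{BS} and Haiden--Katzarkov--Kontsevich \cite{HKK}, who treat $3$-Calabi--Yau categories and Fukaya categories of surfaces. Configuration spaces appear in \cite{Tho} for chains of spherical objects of dimension at least~$2$; ours have dimension~$0$ and are never stable. Our pairings of sectors resemble those used to classify polynomial vector fields, see \cite{BD}.

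\subsection{Notation}
We fix $n\geq1$ and an algebraically closed field $\kk$ of characteristic~$0$. We abbreviate $\D=\Dbc(\PP^n)$, $B=B_{n+1}$ and $\Hom^r(E,F)=\Hom_\D(E,F[r])$. A \emph{heart} is always the heart of a bounded $t$-structure on $\D$.

\section{Setting and Background}

\subsection{Hearts and tilting}
For a heart $\HH$ we denote the parts of its $t$-structure by $\HH^{\leq0}$, $\HH^{\geq0}$ and $\HH^{>0}$. We write $\HH\leq\HH'$ if $\HH^{>0}\subseteq\HH'^{>0}$. A heart contained in another heart is equal to it.

The hearts $\HH_1$ with $\HH\leq\HH_1\leq\HH[1]$ correspond to the torsion pairs $(\TT,\FF)$ in $\HH$, via $\TT=\HH\cap\HH_1$ and $\FF=\HH\cap\HH_1[-1]$, see \cite{HRS,Woo}. One calls $\HH_1$ the \emph{tilt} of $\HH$. It satisfies
\[
\HH_1^{\leq0}=\{E\in\HH^{\leq0}\mid H^0(E)\in\TT\},\qquad
\HH_1^{>0}=\{E\in\HH^{\geq0}\mid H^0(E)\in\FF\}.
\]
Suppose that $\HH$ has finite length and that $x\in\HH$ is simple with $\Hom^1(x,x)=0$. The \emph{simple tilt} at $x$ is the tilt for which $\FF$ consists of the direct sums of copies of $x$.

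A finite set of objects is a \emph{simple-minded collection} if it generates $\D$, has no morphisms of negative degree, and has only scalar endomorphisms as morphisms of degree~$0$. Such a collection is the set of simple objects of a heart of finite length \cite[\S5]{KY}.

\subsection{Stability conditions}\label{sec:bgstab}
A stability condition $\sigma$ consists of a heart and a central charge \cite[Prop.~5.3]{Bri}. Suppose that the heart has finite length and finitely many simple objects. Then the only requirement is that each simple object has central charge $re^{i\pi\phi}$ with $r>0$ and phase $\phi\in(0,1]$. The support property is automatic, and simple objects are stable.

The stability conditions with a given such heart, and with all simple objects of phase in $(0,1)$, form an open \emph{chamber}. The central charge identifies it with a product of upper half-planes. The group $\C$ acts on $\Stab(\D)$: the element $c$ multiplies the central charge by $e^c$ and adds $\Im(c)/\pi$ to all phases. We write $\sigma\cdot c$ for the result.

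\subsection{The constructible derived category}
For $0\leq a\leq b\leq n$, let $K_{a,b}$ be the constant sheaf on $S_a\cup\dots\cup S_b$, extended by zero. Generization maps identify constructible sheaves with representations of the quiver $0\to1\to\dots\to n$. The $K_{a,b}$ are the indecomposable ones. For $a\leq c<b$ there is a triangle
\begin{equation}\label{triangle}
K_{c+1,b}\to K_{a,b}\to K_{a,c}\to K_{c+1,b}[1].
\end{equation}
The aisle ${}^p\Perv^{\leq0}$ is the extension closure of the objects $K_{k,k}[m-p(k)]$ with $m\geq0$.

The simple and standard objects of $\Perv(\PP^n)$ are $\IC_k=K_{0,k}[k]$ and $\Delta_k=K_{k,k}[k]$. For $k>0$, the composition factors of $\Delta_k$ are $\IC_k$ and $\IC_{k-1}$. By \cite[Lemma~3.1]{BC},
\begin{equation}\label{homic}
\Hom^r(\IC_k,\IC_l)\cong H^{r-|k-l|}(\PP^{\min(k,l)}),
\end{equation}
and $\IC_k$ is $\PP^k$-like. Let $P_k$ be the projective cover of $\IC_k$. For $k<n$ there is an exact sequence $0\to\Delta_{k+1}\to P_k\to\Delta_k\to0$.

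The category $\D$ is equivalent to the bounded derived category of $\Perv(\PP^n)\cong A_n\text{-mod}$, see \cite[\S2]{BC}. The algebra $A_n$ has finite global dimension and is given by the quiver $0\rightleftarrows1\rightleftarrows\dots\rightleftarrows n$ with the following relations. Paths of length two between distinct vertices vanish, the two cycles of length two at an inner vertex agree, and the cycle of length two at $n$ vanishes.

\subsection{The braid group action}\label{sec:bgbraid}
For $0\leq k<n$, let $T_k(E)$ be the cone of the evaluation map $\Hom^*(P_k,E)\otimes P_k\to E$. We use two results of Khovanov and Seidel.
\begin{enumerate}
\item The $T_k$ are given by invertible complexes of $A_n$-bimodules which satisfy the braid relations \cite[\S2]{KS}.
\item A braid $\beta$ with $\beta(P_k)\cong P_k$ for all $0\leq k\leq n$ is trivial.
\end{enumerate}
For (2), the dimensions of the spaces $\Hom^*(P_j,\beta P_k)$ are twice geometric intersection numbers of curves \cite[Thm.~1.1]{KS}. These numbers, for $\beta$ and its powers, detect the trivial braid. This is the proof of \cite[Cor.~1.2]{KS}.

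The definition of $T_k$ gives
\begin{equation}\label{twists}
T_j\IC_k\cong\IC_k\ \ (j\neq k),\qquad T_j\Delta_k\cong\Delta_k\ \ (j\neq k-1,k),\qquad T_k\Delta_k\cong\Delta_{k+1}[1].
\end{equation}
On $K_0(\D)$, the functor $T_k$ exchanges $[K_{k,k}]$ and $[K_{k+1,k+1}]$ and fixes the other $[K_{j,j}]$.

\section{Description of hearts by loops}\label{sec:loops}

In this section we attach objects of $\D$ to loops, and hearts to systems of disjoint loops. We then describe simple tilts in these terms.

\subsection{Objects attached to loops}
Let $\bH=\C\cup\partial$ be the closed half-plane obtained by adding to $\C$ the line $\partial=\{-\infty+i\theta\mid\theta\in\R\}$. We puncture it at $0,i,\dots,ni$.

A \emph{loop} is an embedded arc $\gamma$ which avoids the punctures, meets $\partial$ exactly in its two ends, and encloses at least one puncture. Loops are taken up to isotopy, and their ends may slide along $\partial$. We write $|\gamma|$ for the number of enclosed punctures, and $\gamma^-$ and $\gamma^+$ for the lower and upper end. Let $\gamma_{a,b}$ be the loop, made of two horizontal half-lines and a vertical segment, which encloses $ai,\dots,bi$.

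The group $B$ is the mapping class group of the punctured half-plane. Let $s_k$ be the clockwise half twist exchanging $ki$ and $(k+1)i$. It carries $\gamma_{k,k}$ to $\gamma_{k+1,k+1}$, and we let it act on $\D$ by $T_k$. Cutting along arcs gives the following instances of the change of coordinates principle \cite[\S1.3]{FM}.
\begin{itemize}
\item Every loop has the form $\beta\gamma_{0,k}$. The stabilizer of $\gamma_{0,k}$ is generated by the $s_j$ with $j\neq k$.
\item Two disjoint loops lying side by side can be moved to $\gamma_{0,a}$ and $\gamma_{a+1,b}$, for suitable $a<b$.
\item Two non-isotopic nested loops can be moved to $\gamma_{0,a}$ and $\gamma_{0,b}$, for suitable $a<b$. For suitable $a<b$ they can also be moved to $\gamma_{a+1,b}$ and $\gamma_{0,b}$.
\end{itemize}

\begin{proposition}\label{loopobjects}
There are objects $X_\gamma\in\D$, one for each loop, such that $X_{\beta\gamma}\cong\beta X_\gamma$ and $X_{\gamma_{a,b}}\cong K_{a,b}[a+b]$. The object $X_\gamma$ is $\PP^{|\gamma|-1}$-like, and
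\begin{equation}\label{class}
[X_\gamma]=(-1)^{|\gamma|-1}\sum_{ki\text{ enclosed by }\gamma}[K_{k,k}].
\end{equation}
The isomorphism class of $X_\gamma[d]$ determines $|\gamma|$ and $d$.
\end{proposition}
\begin{proof}
By \eqref{twists}, the stabilizer of $\gamma_{0,k}$ fixes $\IC_k$. So we may set $X_{\beta\gamma_{0,k}}=\beta\IC_k$. This object is $\PP^k$-like and has class \eqref{class}.

Let $\rho=s_0s_1\cdots s_{n-1}$. For $b<n$ we have $\rho\gamma_{a,b}=\gamma_{a+1,b+1}$. By \eqref{twists} we have $\rho K_{k,k}\cong K_{k+1,k+1}[2]$ for $k<n$. Hence $\rho K_{a,b}[-2]$ is an indecomposable sheaf with the same stalks as $K_{a+1,b+1}$, and so is isomorphic to it. Induction on $a$ gives $X_{\gamma_{a,b}}\cong K_{a,b}[a+b]$.

Finally, $\End^*(X_\gamma[d])$ determines $|\gamma|$. Since $B$ fixes $\IC_n$, formula \eqref{homic} shows that $\Hom^*(\IC_n,X_\gamma[d])$ starts in degree $n+1-|\gamma|-d$. This determines $d$.
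\end{proof}

\begin{definition}
A \emph{graded loop} is a pair $x=(\gamma,d)$ with $d\in\Z$. We also write $x$ for the object $X_\gamma[d]$. The ends of $x$ carry the \emph{labels}
\[
t(x^\pm)=-d\pm\bigl(|\gamma|-\tfrac12\bigr)\in\Z+\tfrac12 .
\]
A family of disjoint graded loops is \emph{compatible} if the labels increase strictly as one moves up along $\partial$.
\end{definition}

Thus a grading is the same as a pair of half-integer labels with difference $2|\gamma|-1$. The shift $[1]$ lowers both labels by~$1$. The sheaf $K_{a,b}$ has labels $2a-\frac12$ and $2b+\frac12$.

\subsection{Morphisms between loops}

\begin{lemma}\label{homloops}
Let $x$ and $y$ be two compatible graded loops. Then $\Hom^r(x,y)=0$ for $r\leq0$. Moreover, $\Hom^1(x,y)=0$ unless there are ends $e$ of $x$ and $e'$ of $y$ with $t(e')=t(e)+1$.

In that case $\Hom^1(x,y)\cong\kk$. The middle term of the non-split triangle $y\to x*y\to x\to y[1]$ is the graded loop obtained by joining $e$ to $e'$. Its two ends keep their labels.
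\end{lemma}
\begin{proof}
Compatible loops are not isotopic, so we can move the pair to one of the standard positions. If $x$ and $y$ lie side by side with $x$ on top, they are shifts of $K_{a+1,b}$ and $K_{0,a}$. Then $\Hom^*(x,y)=0$ by adjunction.

In the other three positions, exactly one end $e$ of $x$ lies directly below an end $e'$ of $y$. We claim that $\Hom^*(x,y)$ starts in degree $t(e')-t(e)$, with a one-dimensional space. This claim is invariant under shifting $x$ or $y$. For nested loops it is \eqref{homic}.

For loops side by side, take $x=K_{0,a}$ and $y=K_{a+1,b}$, so that $t(e')-t(e)=1$. Apply $\Hom^*(K_{0,a},-)$ to the triangle $K_{a+1,b}\to K_{0,b}\to K_{0,a}$. By \eqref{homic}, the space $\Hom^*(K_{0,a},K_{0,b})$ starts in degree $2(b-a)\geq2$, and $\End^*(K_{0,a})$ starts with $\kk$ in degree~$0$. The claim follows.

It remains to identify the extensions. Up to a braid and a shift, they are the three rotations
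\begin{gather*}
K_{a+1,b}\to K_{0,b}\to K_{0,a},\qquad K_{0,a}[-1]\to K_{a+1,b}\to K_{0,b},\\
K_{0,b}\to K_{0,a}\to K_{a+1,b}[1]
\end{gather*}
of \eqref{triangle}. These cover the cases where $x$ lies below $y$, around $y$ and inside $y$, respectively. In each case the middle term is the joined loop with the stated labels.
\end{proof}

\subsection{Loop systems}
A \emph{loop system} is a compatible family $\Gamma$ of $n+1$ graded loops, up to isotopy. It cuts $\bH$ into one \emph{outer region} and $n+1$ \emph{inner regions}.

\begin{lemma}\label{systems}\leavevmode
\begin{enumerate}
\item A compatible family has at most $n+1$ members. In a loop system, every half-integer between the two labels of a loop is a label. Each inner region contains one puncture, and the outer region contains none.
\item Two loop systems with the same pairs of labels differ by a unique braid.
\item The $B$-orbits of loop systems correspond bijectively to admissible perversities $p$. The orbit of $p$ contains a system $\Gamma_p$ of the form $x_k=K_{a_k,k}[-p(k)]$, $0\leq k\leq n$.
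\end{enumerate}
\end{lemma}
\begin{proof}
(1) There are $2|\gamma|-2$ half-integers between the labels of $\gamma$, so at most $|\gamma|-1$ loops are nested in $\gamma$. Summing over the outermost loops gives the bound. If it is attained, then all punctures are enclosed and all half-integers inside loops are used. Hence exactly $|\gamma|-1$ loops are nested in each $\gamma$, which leaves one puncture for each inner region.

(2) By (1), the regions are discs with at most one puncture, and the pairs of labels determine how they are glued. The Alexander method \cite[\S2.3]{FM} gives the claim.

(3) By (1), the pairs of labels form a non-crossing pairing with no unused half-integer inside a pair. Such a pairing is determined by its upper labels $t_0<\dots<t_n$, and these are arbitrary. Indeed, for $k=0,1,\dots$ in turn, one must pair $t_k$ with the largest unused half-integer below it.

The $k$-th pair and the pairs nested in it have indices forming an interval $[a_k,k]$. So the loops $\gamma_{a_k,k}$ realize the pairing. The upper label of $K_{a_k,k}[-p(k)]$ is $t_k=2k+\frac12+p(k)$, and these numbers increase exactly when $p$ is admissible.
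\end{proof}

\begin{proposition}\label{systemheart}
The objects of a loop system $\Gamma$ are the simple objects of a heart $\HH_\Gamma$ of finite length. We have $\HH_{\beta\Gamma}=\beta\HH_\Gamma$ and $\HH_{\Gamma_p}={}^p\Perv$.
\end{proposition}
\begin{proof}
It suffices to treat $\Gamma_p$. Consider the maximal loops $x_j$ nested in $x_k$. Their intervals $[a_j,j]$ partition $[a_k,k-1]$. Their labels follow each other without gaps, starting just above $t(x_k^-)$, and this means that $p(j)=p(k)+1$. So \eqref{triangle} gives a triangle
\[
Y\to K_{k,k}[-p(k)]\to x_k\to Y[1],
\]
where $Y$ is an iterated extension of these $x_j$.

Thus the $x_k$ generate $\D$. By Proposition~\ref{loopobjects} and Lemma~\ref{homloops} they form a simple-minded collection. The triangle shows that $K_{k,k}[-p(k)]\in\HH_{\Gamma_p}$. By induction on $k$ it also shows that $x_k\in{}^p\Perv^{\leq0}$. So the two $t$-structures have the same aisle.
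\end{proof}

\subsection{Simple tilts}
Let $\Gamma$ be a loop system and $x\in\Gamma$. The \emph{flip} $\mu_x\Gamma$ is defined as follows. Replace $x$ by $x[1]$. Replace each $y\neq x$ with $\Hom^1(y,x)\neq0$ by $y*x$. Keep the other loops.

\begin{lemma}\label{flip}
The flip $\mu_x\Gamma$ is a loop system, and its heart is the simple tilt of $\HH_\Gamma$ at~$x$.
\end{lemma}
\begin{proof}
By Lemma~\ref{homloops}, at most two loops $y$ are changed. One lies outside $x$ and has an end labelled $t(x^-)-1$. The other lies inside $x$ and has an end labelled $t(x^+)-1$.

The new loop $y*x$ follows $y$ and then runs parallel to $x$, on the same side as $y$. It ends just above the other end of $x$ and takes over the old label of that end. The ends of $x[1]$ take the labels $t(x^\pm)-1$, which are now free. So the new loops are compatible.

We have $\Hom^1(x,x)=0$ because $x$ is $\PP$-like, so the simple tilt is defined. It contains $x[1]$ and all objects of $\HH_\Gamma$ without non-zero maps to $x$. These include the unchanged simple objects and the non-split extensions $y*x$. Hence the tilt contains $\HH_{\mu_x\Gamma}$, and the two hearts agree.
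\end{proof}

\section{Classification of $t$-structures and $\PP$-objects}\label{sec:class}

In this section we show that there are no hearts besides the $\HH_\Gamma$. We then apply this to objects and to autoequivalences.

\subsection{Bounded $t$-structures}
Together with Lemma~\ref{systems} and Proposition~\ref{systemheart}, the next theorem gives the bijection in Theorem~\ref{A}.

\begin{theorem}\label{hearts}
The map $\Gamma\mapsto\HH_\Gamma$ is a bijection from loop systems to hearts. Any heart can be reached from a shift of any other heart by finitely many simple tilts.
\end{theorem}
\begin{proof}
Fix $\HH=\HH_\Gamma$.

\smallskip\noindent\emph{Step 1: Only finitely many hearts $\HH_1$ of loop systems satisfy $\HH\leq\HH_1\leq\HH[1]$.}

Let $(\TT,\FF)$ be the torsion pair of $\HH_1$. Let $\ell\colon K_0(\D)\to\Z$ take the value $1$ on each simple object of $\HH_1$. Then $\ell$ is positive on the non-zero objects of $\TT$ and negative on those of $\FF$. So $\TT$ consists of the objects of $\HH$ all of whose non-zero quotients have $\ell>0$. Hence $\ell$ determines $\HH_1$. By \eqref{class} there are only finitely many possibilities for $\ell$.

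\smallskip\noindent\emph{Step 2: Let $\HH'\geq\HH$ be any heart, and put $\UU=\HH^{\geq0}\cap\HH'^{>0}$. Then finitely many simple tilts lead from $\HH$ to a heart $\HH_1$ with $\HH_1^{>0}=\UU$.}

We have $\HH^{>0}\subseteq\UU$. Perform simple tilts for as long as the positive part of the $t$-structure stays in $\UU$. By Lemma~\ref{flip} and Step~1 this process stops, at some $\HH_1$.

Suppose that $E\in\UU$ does not lie in $\HH_1^{>0}$. Since $E\in\HH_1^{\geq0}$, its zeroth cohomology for $\HH_1$ is non-zero and has a simple subobject $x$. The cone $C$ of $x\to E$ lies in $\HH_1^{\geq0}$. So $C[-1]$ and $E$ both lie in $\UU$, which is closed under extensions. Therefore $x\in\UU$, and we could have tilted at $x$. This is a contradiction.

\smallskip\noindent\emph{Step 3: Every heart $\HH'$ is reached from a shift of $\HH$ by simple tilts.}

Since $\HH$ has finite length and finitely many simple objects, we can shift it so that $\HH\leq\HH'\leq\HH[m]$ for some $m\geq0$. If $m=0$ we are done. Otherwise the heart from Step~2 satisfies $\HH_1\leq\HH'\leq\HH_1[m-1]$, because
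\[
\HH_1^{>0}[m-1]=\HH^{>0}[m]\cap\HH'^{>0}[m-1]\supseteq\HH'^{>0}.
\]
We conclude by induction on $m$. By Lemma~\ref{flip}, the heart $\HH'$ comes from a loop system.

\smallskip\noindent\emph{Step 4: The map is injective.}

Suppose that $\HH_\Gamma=\HH_{\Gamma'}$. By Proposition~\ref{loopobjects}, a simple object determines its labels. So $\Gamma'=\beta\Gamma$ for some braid $\beta$, by Lemma~\ref{systems}(2).

A braid that preserves a heart fixes each of its simple objects, since their labels are distinct. It therefore preserves all shifts and simple tilts of that heart. By Step~3, our $\beta$ preserves $\Perv(\PP^n)$ and fixes each $\IC_k$. So it fixes each $P_k$, and $\beta=1$ by Section~\ref{sec:bgbraid}.
\end{proof}

\begin{corollary}\label{silting}
The algebra $A_n$ is silting-discrete. Its basic silting complexes, and the bounded weight structures on $\D$, are parametrized by pairs of a braid and an admissible perversity.
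\end{corollary}
\begin{proof}
By \cite{KY}, both kinds of objects are in order-preserving bijection with hearts of finite length. By Steps 1--3 above and induction on $m$, only finitely many hearts lie between $\HH$ and $\HH[m]$. This is the definition of silting-discreteness.
\end{proof}

\subsection{$\PP$-like objects}

\begin{theorem}\label{objects}
Let $E\in\D$ satisfy $\Hom^r(E,E)=0$ for all $r<0$.
\begin{enumerate}
\item The object $E$ lies in $\beta({}^p\Perv)$ for some braid $\beta$ and some admissible $p$.
\item If $\End(E)=\kk$, then $E\cong\beta(\IC_k)[m]$ for some $\beta$, $k$ and $m$. So $E$ is $\PP^k$-like, where $k+1$ is the number of $j$ with $\chi_j(E)\neq0$.
\item The object $E$ is a $\PP$-object if and only if it is a shift of $\IC_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
All hearts have finite length. So every object $M$ of a heart generates a torsion class, whose torsion-free class consists of the objects receiving no non-zero map from $M$.

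(1) Let $a<b$ be the extreme degrees in which $E$ has cohomology for some heart $\HH$. Then $\Hom(H^b(E),H^a(E))\cong\Hom^{a-b}(E,E)=0$. Tilt at the torsion class generated by $H^b(E)$. For the new heart, the cohomology of $E$ lies in degrees $a+1,\dots,b$. Repeating this and shifting, we find a heart containing $E$.

(2) Let $E\in\HH$. Let $\HH_1$ be the tilt at the torsion class $\TT$ generated by $E$, so that $E\in\HH_1$. Let $Y\neq0$ be a subobject of $E$ in $\HH_1$. The long exact cohomology sequence for $\HH$ gives $H^{-1}(Y)=0$, so $Y\in\TT$. Hence there is a non-zero map $E\to Y$.

The composite $E\to Y\to E$ is non-zero, and therefore invertible. Thus $Y=E$, and $E$ is simple in $\HH_1$. By Theorem~\ref{hearts} it is a graded loop, and Proposition~\ref{loopobjects} applies.

(3) By \cite[Prop.~3.9]{BC}, the object $\IC_k$ is Calabi--Yau only for $k=n$, and $\IC_n$ is a $\PP^n$-object. Now use (2) and the fact that $B$ fixes $\IC_n$.
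\end{proof}

The string objects of \cite{BC} are indecomposable and have no repeated composition factor, so their endomorphisms are scalars. Hence (2) contains \cite[Thm.~4.17]{BC}.

\subsection{Autoequivalences}
The derived Picard group of $A_n$ is the group of isomorphism classes of invertible complexes of bimodules.

\begin{theorem}\label{picard}
The derived Picard group of $A_n$ is $B\times\Z\times\kk^\times$. Here $\Z$ is generated by the shift, and $\kk^\times$ acts by rescaling arrows.
\end{theorem}
\begin{proof}
Let $\Phi$ be an element of the group, and write $\Phi(\Perv(\PP^n))=\HH_\Gamma$. As $\Phi(\IC_k)$ is $\PP^k$-like, the loops of $\Gamma$ enclose $1,2,\dots,n+1$ punctures. By Lemma~\ref{systems}(1) they are all nested, so their labels are those of a shift of $\Perv(\PP^n)$. After composing with a braid and a shift, $\Phi$ preserves $\Perv(\PP^n)$ and fixes each $\IC_k$. It is then induced by an automorphism of $A_n$ fixing the vertex idempotents.

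Such an automorphism rescales each arrow. By the relations, it multiplies all cycles of length two by the same $\lambda\in\kk^\times$. If $\lambda=1$, it is conjugation by a combination of the idempotents. If $\lambda\neq1$, it acts non-trivially on the centre and so is not inner.

These automorphisms preserve the bimodule complexes defining the $T_k$, and hence commute with $B$. We obtain a surjective homomorphism from $B\times\Z\times\kk^\times$ to the derived Picard group. If $(\beta,m,\lambda)$ lies in its kernel, then evaluating on $\IC_n$ gives $m=0$. Evaluating on the $P_k$ then gives $\beta=1$, and so $\lambda=1$.
\end{proof}

\begin{remark}
No discrete classification of this kind exists for a flag variety whose Bruhat order is not a chain. In that case the Hasse diagram contains a cycle of even length, and each edge gives extensions between simple perverse sheaves in both directions. Orienting the cycle alternately embeds the representations of a quiver of type $\widetilde A$ into the perverse sheaves. This gives one-parameter families of objects with $\End=\kk$.
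\end{remark}

\section{Description of the stability manifold}\label{sec:stab}

In this section we show that the saddle connections of $\omega_z$ produce loop systems, and we deduce Theorem~\ref{B}.

\subsection{Chambers and configurations}
By Theorem~\ref{hearts}, each chamber $U_\Gamma\subseteq\Stab(\D)$ belongs to a unique loop system $\Gamma$. Stable objects satisfy the assumptions of Theorem~\ref{objects}(2), so they have only finitely many classes. Hence the phases of any stability condition form a discrete set, and every $\C$-orbit meets a chamber.

Suppose that $\sigma\in U_\Gamma$ and that $x\in\Gamma$ has phase $\phi$ strictly smaller than the other simple objects. Then only direct sums of copies of $x$ have phase $\phi$. By discreteness and Lemma~\ref{flip},
\begin{equation}\label{wall}
\sigma\cdot(-i\pi\psi)\in
\begin{cases}
U_\Gamma&\text{for }0\leq\psi<\phi,\\
U_{\mu_x\Gamma}&\text{for $\psi$ slightly larger than $\phi$}.
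\end{cases}
\end{equation}

A \emph{marking} of $z\in\Conf$ is an isotopy class of orientation-preserving homeomorphisms $g$ of $\bH$ with $g(ki)=z_k$. Marked configurations form the universal cover $\tConf$, and we again denote them by $z$. We use the marking to regard arcs in $\bH\setminus z$ as loops.

The group $B$ acts on $\tConf$ by $g\mapsto g\beta^{-1}$, with quotient the space of unordered configurations. The group $\C$ acts by translation. The central charges \eqref{charge} satisfy $Z_{z+c}=e^cZ_z$ and $Z_{\beta z}(\beta E)=Z_z(E)$.

\begin{lemma}\label{etale}
The map $z\mapsto Z_z$ is a local biholomorphism $\tConf\to\Hom(K_0(\D),\C)$.
\end{lemma}
\begin{proof}
The derivative of $z\mapsto(\log Z_z(K_{k,k}))_k$ is $1-N$, where
\[
(Nv)_k=\sum_{j\neq k}\frac{v_j-v_k}{z_j-z_k}.
\]
If $v_k$ is a polynomial in $z_k$, then $(Nv)_k$ is a polynomial in $z_k$ of smaller degree. So $N$ is nilpotent.
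\end{proof}

\subsection{The flat surface}
Give $Y_z=\C\setminus\{z_0,\dots,z_n\}$ the flat metric $|\omega_z|$. Its local coordinates are the primitives of $\omega_z$, and the words \emph{horizontal} and \emph{height} refer to these coordinates. Put $q(w)=\prod_k(z_k-w)$.

\begin{lemma}\label{cone}
The completion of $Y_z$ is obtained by adding one point $*$, of infinite cone angle. More precisely, on a small punctured ball around $*$ there is a primitive $f$ of $\omega_z$ such that $\log f$ maps this ball isomorphically onto a left half-plane. The ray $\Im\log f=\theta$ converges to $-\infty+i\theta\in\partial$. The function $\log f$ depends continuously on $z$.
\end{lemma}
\begin{proof}
Take $R\geq2\max|z_k|$ large, and let $\Omega$ be the complement of the half-strip $\Re w\geq-R$, $|\Im w|\leq R$. On $\Omega$, integrate $\omega_z$ horizontally from $-\infty$. This gives
\[
f(w)=\frac{e^w}{q(w)}\,h(w),\qquad h(w)=\int_{-\infty}^0e^s\prod_k\Bigl(1+\frac{s}{z_k-w-s}\Bigr)\,ds .
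\]
Since $|z_k-w-s|\geq R/2$, we have $|h-1|<\frac12$ for large $R$, and $h\to1$ as $w\to\infty$. Using principal branches, put
\[
L=\log f=w-\sum_k\log(z_k-w)+\log h .
\]
Then $L'=1/h$, and $L(w)/w\to1$ as $w\to\infty$.

On the half-strip, $|e^w/q|$ is bounded below. So for small $\epsilon$ the closure of $\Omega_\epsilon=\{|f|<\epsilon\}$ lies in $\Omega$, and $L\colon\Omega_\epsilon\to\{\Re<\log\epsilon\}$ is a proper local isomorphism. Since $\Re L'>0$, the set $\Omega_\epsilon$ is stable under moving to the left, and hence connected. Thus $L$ is an isomorphism.

Outside $\Omega_\epsilon$ the metric dominates a multiple of the Euclidean metric, and the poles are infinitely far away. So the completion adds only the point $f=0$. The formula for $L$ gives the remaining claims.
\end{proof}

We call $\theta$ the \emph{angle} of a ray at $*$. The \emph{separatrices} are the geodesics leaving $*$ at angles in $\pi\Z$. For $t\in\Z+\frac12$, the \emph{sector} $t$ consists of the angles $\theta$ with $|\theta-t\pi|<\pi/2$. A \emph{saddle connection} is a geodesic in $Y_z$ with both ends at $*$.

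\begin{lemma}\label{saddle}
Every saddle connection $\gamma$ is a loop, and only finitely many numbers occur as periods of saddle connections. If $\gamma$ is not horizontal, then labelling its ends by their sectors gives a graded loop $x$. The number $Z_z(x)$ is the period of $\gamma$, taken with the sign that makes its imaginary part positive.
\end{lemma}
\begin{proof}
A saddle connection is a non-periodic orbit of a vector field, so it is embedded. It leaves $*$ in opposite directions at its two ends, so these have distinct angles $\theta^-<\theta^+$. Orient $\gamma$ from the lower to the upper end. Its period is $re^{i\theta^-}$ with $r>0$. By the residue theorem $\gamma$ encloses at least one pole, and by \eqref{charge} and \eqref{class} the period is $(-1)^{|\gamma|}Z_z(X_\gamma)$. In particular there are finitely many periods.

Along $\gamma$, the argument of $e^w\dot w/q(w)$ is constant. The arguments of $e^w$, $\dot w$ and $q(w)$ increase by $\theta^+-\theta^-$, $\pi$ and $2\pi|\gamma|$, respectively. Therefore
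\[
\theta^+-\theta^-=(2|\gamma|-1)\pi ,
\]
and the sectors of the ends are the labels of a graded loop $x=(\gamma,d)$. The lower label is $-d-|\gamma|+\frac12$. So $Z_z(x)=(-1)^{d+|\gamma|}re^{i\theta^-}$ has argument $\theta^-+(d+|\gamma|)\pi\in(0,\pi)$.
\end{proof}

\subsection{Strip decompositions}
We call $z$ \emph{saddle-free} if $\omega_z$ has no horizontal saddle connection.

\begin{proposition}\label{strips}\leavevmode
\begin{enumerate}
\item If $z$ is saddle-free, then the separatrices cut $Y_z$ into half-planes and $n+1$ horizontal strips. Each strip contains one saddle connection, and these form a loop system $\Gamma(z)$.
\item Suppose that a loop system $\Gamma$ consists of disjoint non-horizontal saddle connections of $\omega_z$, labelled by their sectors. Then $z$ is saddle-free and $\Gamma=\Gamma(z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Fix a sector. If no saddle connection starts in it, then the geodesics leaving $*$ in this sector sweep out an immersed half-plane. Otherwise, by Lemma~\ref{saddle}, there is such a saddle connection of least height. The geodesics then sweep out an immersed strip of this height. Each boundary line of the strip meets $*$ exactly once, since $z$ is saddle-free. So the boundary consists of separatrices, and the strip also fills a second sector.

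Glue these half-planes and strips along their separatrices. The resulting flat surface is complete, because the heights take finitely many values. It maps to the completion of $Y_z$ by a local isometry which is bijective over a neighbourhood of $*$. This map is a covering with one sheet, and hence an isomorphism.

The saddle connections in the strips are disjoint and end in distinct sectors, so they are compatible. Retracting each piece shows that $\bH\setminus z$ is homotopy equivalent to the union of these loops with $\partial$. So there are $n+1$ of them.

(2) It suffices to show that no separatrix meets a loop of $\Gamma$ or returns to $*$. Then $z$ is saddle-free, and each loop of $\Gamma$ lies in a single strip.

Consider an inner region. By Lemma~\ref{systems}(1), exactly one separatrix starts in each of its corners at $*$. The horizontal unit vector field in the direction of that separatrix points into the region along both adjacent sides. Going around the boundary, we see that the same vector field occurs at all corners. So these separatrices never reach a side, and they cannot arrive at a corner.

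The outer region is simply connected, so $\omega_z$ has a primitive $f$ on it. A separatrix reaching its boundary would cut off a compact polygon with one horizontal side. Then $\Im f$ would have a maximum or a minimum on this polygon away from that side. This cannot occur in the interior, or inside one of the other sides, which are not horizontal. It cannot occur at a corner either, since each corner contains a horizontal direction in its interior.
\end{proof}

For saddle-free $z$, Lemma~\ref{saddle} allows us to define
\[
\sigma_z=(\HH_{\Gamma(z)},Z_z)\in U_{\Gamma(z)}.
\]
By Lemma~\ref{cone}, a saddle connection persists under small changes of $z$, and its angles vary continuously. So by Proposition~\ref{strips}(2), the saddle-free locus is open and $\Gamma(z)$ is locally constant on it. Hence $z\mapsto\sigma_z$ is a $B$-equivariant local biholomorphism on this locus.

\begin{lemma}\label{rotate}
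If $z$ and $z+c$ are saddle-free, then $\sigma_{z+c}=\sigma_z\cdot c$.
\end{lemma}
\begin{proof}
Translation by $c$ identifies $\omega_{z+c}$ with $e^c\omega_z$. It preserves saddle connections and adds $\Im c$ to all angles. The claim is clear for real $c$, so by symmetry we may take $c=-i\pi\psi$ with $\psi>0$. By continuity and Lemma~\ref{etale}, we may also assume that loops enclosing different sets of poles have $\R$-linearly independent periods.

Let $\psi$ increase from $0$. Horizontal saddle connections occur only for a discrete set of values. By Proposition~\ref{strips}(2), the system $\Gamma$ stays the same until one of its loops $x$ becomes horizontal. This is the unique loop of smallest phase $\phi(x)$. In view of \eqref{wall}, it suffices to show that the system then changes to $\mu_x\Gamma$.

Let $y\neq x$ be a loop with an end in the sector directly below that of an end of $x$. The angle between these two ends is $\pi(1+\phi(x)-\phi(y))<\pi$. The strips of $x$ and $y$ are adjacent along the separatrix in this corner. So together they contain a Euclidean triangle with sides $x$ and $y$.

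The third side of this triangle is a saddle connection isotopic to $y*x$. Its ends lie in the same sectors as the remaining ends of $x$ and $y$, and its phase is larger than $\phi(x)$. There are at most two such triangles, one on each side of $x$, and their interiors meet no loop of $\Gamma$.

When $\psi$ passes $\phi(x)$, both ends of $x$ drop by one sector, while the other ends under consideration stay in their sectors. So $\mu_x\Gamma$ is realized by saddle connections, and Proposition~\ref{strips}(2) applies.
\end{proof}

For arbitrary $z$, choose $c$ such that $z+c$ is saddle-free, and put $\sigma_z=\sigma_{z+c}\cdot(-c)$. By Lemma~\ref{rotate} this is independent of $c$. We obtain a local biholomorphism $\tConf\to\Stab(\D)$ which is equivariant for $B$ and for $\C$.

\subsection{The stability manifold}

\begin{theorem}\label{stab}
The map $z\mapsto\sigma_z$ is a biholomorphism $\tConf\to\Stab(\D)$. The $\sigma_z$-stable objects are the $X_\gamma[d]$ with $\gamma$ a saddle connection of $\omega_z$ and $d\in\Z$.
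\end{theorem}
\begin{proof}\leavevmode

\smallskip\noindent\emph{Step 1: The map is injective.}

Suppose that $\sigma_z=\sigma_{z'}$. After a translation, both $z$ and $z'$ are saddle-free. Then $\Gamma(z)=\Gamma(z')$ by Theorem~\ref{hearts}, and corresponding strips have equal periods. So $Y_z$ and $Y_{z'}$ are glued from the same pieces in the same way.

The resulting isomorphism $Y_z\to Y_{z'}$ respects the forms and the angles at $*$. It extends to a M\"obius transformation fixing the essential singularity, so it is $w\mapsto aw+b$. Comparing the forms gives $a=1$ and $b\in2\pi i\Z$. Comparing the angles gives $b=0$. Thus $z'=\beta z$ for a braid $\beta$ fixing $\Gamma(z)$, and $\beta=1$ by Lemma~\ref{systems}(2).

\smallskip\noindent\emph{Step 2: The image contains every chamber that it meets.}

Let $z$ be saddle-free with $\Gamma(z)=\Gamma$. Choose $\zeta_x$ in the upper half-plane for each $x\in\Gamma$. Apply to the strip of $x$ the $\R$-linear map that fixes $1$ and sends $Z_z(x)$ to $\zeta_x$, and leave the half-planes unchanged. This gives a bi-Lipschitz homeomorphism $F$ from $Y_z$ to a new flat surface $Y'$, which carries a nowhere vanishing holomorphic form $\omega'$.

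We use two facts about quasiconformal maps, see \cite{Ahl}. By the measurable Riemann mapping theorem, we can identify $Y'$ with $\C\setminus\{z_0',\dots,z_n'\}$ so that $F$ is a $\kappa$-quasiconformal homeomorphism of $\C$, for some $\kappa\geq1$. By H\"older continuity at infinity, $|F^{-1}(w)|\leq C|w|^\kappa$ for large $|w|$.

Each inner region of $Y'$ is a cyclic chain of half-strips, so it ends in a half-infinite cylinder. Hence $\omega'$ has simple poles at the $z_k'$, and
\[
\omega'=\frac{e^{Q(w)}\,dw}{\prod_k(z_k'-w)}
\]
for an entire function $Q$. For large $|w|$, the $\omega'$-area of the unit disc around $w$ is at most a constant times the $\omega_z$-area of its preimage. So it is at most $\exp(C'|w|^\kappa)$. The mean value inequality gives $\Re Q(w)\leq C''|w|^\kappa$, and therefore $Q$ is a polynomial.

The completion of $Y'$ adds exactly one point, and it has infinite cone angle. So $Q$ is not constant. Each of the $\deg Q$ directions of fastest decay of $e^Q$ gives a point of the completion. These points are distinct, because they are separated by a neighbourhood of a large disc and of the rays of fastest growth, on which $|\omega'/dw|$ is bounded below. Hence $\deg Q=1$.

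After an affine change of $w$ we therefore have $\omega'=\omega_{z'}$. The labels of its sectors differ from the old ones by an even integer, which we remove by translating $z'$ by a multiple of $2\pi i$. By Lemma~\ref{systems}(2) there is a marking with $\Gamma(z')=\Gamma$. Then $Z_{z'}(x)=\zeta_x$ for all $x\in\Gamma$.

\smallskip\noindent\emph{Step 3: The map is surjective.}

The image is invariant under $\C$. If it contains $U_\Gamma$, then it meets the chambers of all shifts of $\Gamma$, and by \eqref{wall} those of all flips of $\Gamma$. By Step~2 and Theorem~\ref{hearts} it contains all chambers. Every $\C$-orbit meets a chamber, so the image is all of $\Stab(\D)$.

\smallskip\noindent\emph{Step 4: The stable objects are as claimed.}

Translating $z$ does not change the stable objects or the saddle connections. Given a stable object $E$, translate so that $z$ is saddle-free and $E$ has the smallest positive phase of all stable objects. Then $E$ is simple in the heart, so it belongs to $\Gamma(z)$.

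Conversely, given a saddle connection, translate so that $z$ is saddle-free and the saddle connection is very close to horizontal. As there are finitely many periods, it then has the least height in its sector. So it belongs to $\Gamma(z)$, and its object is simple, hence stable.
\end{proof}

\begin{corollary}\label{teich}
The manifold $\Stab(\D)$ is biholomorphic to $\C^2\times\mathcal T_{0,n+2}$, where $\mathcal T_{0,n+2}$ is the Teichm\"uller space of a sphere with $n+2$ punctures. In particular it is contractible. The group $B$ acts freely, and the quotient is the space of monic polynomials of degree $n+1$ with distinct roots.
\end{corollary}
\begin{proof}
The affine group acts freely on $\Conf$, and this gives $\Conf\cong\C\times\C^\times\times M_{0,n+2}$. Pass to universal covers and apply Theorem~\ref{stab}.
\end{proof}

For $n=1$ this is Woolf's $\C^2$. For $n\geq2$ the stability manifold is not biholomorphic to $\C^{n+1}$, since $\mathcal T_{0,n+2}$ is a bounded domain of dimension $n-1$.

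\begin{remark}\label{serre}
By \cite[Thm.~3.11 and Cor.~3.13]{BC}, the inverse Serre functor is the $\PP$-twist at $\IC_n$, and also the full twist in $B$ followed by the shift $[-2n]$. Under Theorem~\ref{stab} it therefore turns the configuration $z$ once counterclockwise and translates it by $2\pi in$.
\end{remark}

\end{document}
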